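\documentclass{amsart}
\usepackage[hmargin=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\JJ{{\mathcal J}}
\newcommand\KK{{\mathcal K}}
\newcommand\eps{\varepsilon}
\newcommand\ent{{\mathsf s}}
\newcommand\one{{\mathbf 1}}
\newcommand\step[1]{\medskip\noindent{\it #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Nordheim equation: exponential convergence]{Nordheim equation for hard spheres: exponential convergence to Bose--Einstein equilibria at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spatially homogeneous Boltzmann--Nordheim equation for an isotropic gas of bosons with hard sphere interactions. For every initial measure with finite and positive mass and energy, we construct a global solution which converges exponentially fast, in total variation, to the Bose--Einstein equilibrium. The result holds above, at and below the critical temperature. In the last case it includes the exponential convergence of the mass of the condensate. It improves the algebraic rate obtained by Cai and Lu. The proof is based on the relative entropy: a weak coercivity estimate, valid on a window of energies, is combined with dissipative estimates in spaces of measures outside that window.
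\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Nordheim equation}
The Nordheim equation \cite{Nordheim} is the Boltzmann equation of a dilute gas of bosons, and the basic kinetic model for Bose--Einstein condensation. For a homogeneous and isotropic gas of hard spheres, the occupation number $f=f(t,x)\ge0$ depends only on the time and on the kinetic energy $x>0$. In suitable units it satisfies
\begin{equation}\label{eq:N}
\sqrt{x_1}\,\partial_t f_1=\iint w\,(A-B)\,dx_3\,dx_4 ,
\end{equation}
where $x_2=x_3+x_4-x_1$, $f_i=f(t,x_i)$ and
$$
A=f_3f_4(1+f_1)(1+f_2),\qquad B=f_1f_2(1+f_3)(1+f_4),\qquad w=\min_{1\le i\le4}\sqrt{(x_i)_+}.
$$
The distribution of the particles is the measure $dF=f\sqrt x\,dx$. Formally, the mass $N=\int dF$ and the energy $E=\int x\,dF$ are conserved, and the entropy
$$
S(f)=\int_0^\infty \ent(f)\sqrt x\,dx,\qquad \ent(f)=(1+f)\log(1+f)-f\log f,
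$$
increases. It is classical (see \cite{EMV,Lu05}) that for any $N,E>0$ there is exactly one measure with mass $N$ and energy $E$ of the form
\begin{equation}\label{eq:BE}
F_\infty=M\sqrt x\,dx+n\,\delta_0,\qquad M(x)=\frac1{e^{\beta x+\kappa}-1},\qquad \beta>0,\quad \kappa,n\ge0,\quad \kappa n=0 .
\end{equation}
The gas is above the critical temperature if $\kappa>0$, at the critical temperature if $\kappa=n=0$, and below it if $n>0$. The atom $n\delta_0$ is the condensate.

Since bounded solutions may blow up and form a condensate in finite time \cite{EV}, one has to work with measures. For a test function $\varphi$ and $x,y,z>0$ we set $x_*=y+z-x$ and
\begin{gather*}
\KK[\varphi](x,y,z)=\frac{\min(\sqrt x,\sqrt y,\sqrt z,\sqrt{x_*})}{\sqrt{xyz}}\,\big(\varphi(x)+\varphi(x_*)-\varphi(y)-\varphi(z)\big)\,\one_{x_*>0},\\
\JJ[\varphi](y,z)=\frac12\int_0^{y+z}\KK[\varphi](x,y,z)\sqrt x\,dx .
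\end{gather*}
If $\varphi\in C^2_b([0,\infty))$, these kernels extend continuously to nonnegative arguments (Lemma~\ref{lem:kernel}). Following Lu \cite{Lu04}, a \emph{weak solution} is a narrowly continuous family $(F_t)_{t\ge0}$ of nonnegative measures on $[0,\infty)$, with constant mass and energy, such that for all such $\varphi$
\begin{equation}\label{eq:weak}
\frac d{dt}\int\varphi\,dF_t=\iint\JJ[\varphi]\,dF_t^{\otimes2}+\iiint\KK[\varphi]\,dF_t^{\otimes3}.
\end{equation}

\subsection{Main results}
We prove that relaxation is exponentially fast, whatever the temperature and the initial state.

\begin{thm}\label{thm:main}
For any $N,E>0$ there exist $C,\lambda>0$ with the following property. For every nonnegative measure $F_0$ on $[0,\infty)$ with mass $N$ and energy $E$, there is a global weak solution $(F_t)$ of \eqref{eq:N} with initial datum $F_0$ such that
\begin{equation}\label{eq:main}
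\int_{[0,\infty)}(1+x)\,d|F_t-F_\infty|\le C\,e^{-\lambda t},\qquad\forall\,t\ge0 .
\end{equation}
\end{thm}

\begin{rem}
We do not address the uniqueness of weak solutions, which to our knowledge is open. Estimate \eqref{eq:main} is proved for every limit of the truncation scheme of Section~\ref{sec:trunc}. The constants depend only on $N$ and $E$. They are not explicit, because two of our lemmas rely on compactness.
\end{rem}

Let us recall what is known about the long-time behaviour of \eqref{eq:N}. Lu constructed weak solutions in \cite{Lu04} and studied their weak convergence to equilibrium in \cite{Lu05}. Condensation in finite time was established by Escobedo and Vel\'azquez \cite{EV} and by Lu \cite{Lu13}, and the kinetics after condensation was analysed at a formal level by Spohn \cite{Spohn}. Strong convergence at low temperature was proved in \cite{Lu16,Lu18} under additional conditions on the initial datum.

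The closest result to ours, and the best we know of, is due to Cai and Lu \cite{CL}. For a class of kernels containing hard spheres, for arbitrary data and at any temperature, they construct a solution converging strongly to $F_\infty$ at an algebraic rate, with a small exponent. There is also a perturbative theory of bounded solutions near equilibria with $\kappa>0$, see for instance \cite{OW}. For classical hard spheres, exponential convergence for general data is well understood, see \cite{Mouhot,GMM} and the references there. These proofs linearize the equation near a bounded equilibrium. For $\kappa=0$ the equilibrium is singular, and the cubic term in \eqref{eq:weak} is not bounded in total variation.

Theorem~\ref{thm:main} thus replaces, for hard spheres, the algebraic rate of \cite{CL} by an exponential one. It has the following consequences, the last of which shows that in general no faster type of decay is possible.

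\begin{cor}\label{cor:main}
Let $(F_t)$ be the solution built in the proof of Theorem~\ref{thm:main}, and let $f_t\sqrt x\,dx$ be its absolutely continuous part. There are $C,\lambda>0$, depending only on $N$ and $E$, such that
$$
|F_t(\{0\})-n|+|S(f_t)-S(M)|\le Ce^{-\lambda t},\qquad\forall\,t\ge0 .
$$
If $n=0$, the left-hand side of \eqref{eq:main} is at least $e^{-Ct}F_0(\{0\})$.
\end{cor}

\subsection{Overview of the proof}
Our interpolation at high energies is in the spirit of the work of Carrapatoso and Mischler \cite{CM} on the Landau equation with very soft potentials. There, the linearized operator is coercive only in a small Hilbert space, and only in a weak sense: the dissipation controls less than the norm. They split off a localized part of the operator and show that the rest is dissipative in large spaces. They then recover what the dissipation misses by interpolating, at a well chosen radius, with a stronger norm that stays bounded.

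Since we cannot linearize in the space of measures, we work with the relative entropy $H=S(M)-S(f)$ and its production $D$, rather than with a semigroup. We localize to the window
$$
H^{2/3}\lesssim x\lesssim\log^2(1/H),
$$
which grows as the solution relaxes.

\emph{Weak coercivity.} Put $\psi=\log(1+1/f)$. Where $f$ is comparable to $M$, the entropy production is a quadratic form in $\psi$ which vanishes only on affine functions. This is our small Hilbert space. When $\kappa=0$, the function $f$ is comparable to $M$ on most of each dyadic interval down to the scale $H^{2/3}$. We approximate $\psi$ by an affine function on each of them and chain these approximations, in the manner of Campanato. The resulting estimate is weak at both ends of the window. At high energies it loses a factor $\sqrt x/\log(1/H)$. At low energies it misses the energy of a nearly condensed peak.

\emph{Dissipation outside the window.} At high energies the equation creates a moment $e^{\alpha\sqrt x}$, which is exactly what is needed to interpolate at $\sqrt x\approx\log(1/H)$. The proof follows the approach to exponential moments of \cite{Bobylev,ACGM}. At low energies we use the sign of the cubic term on convex test functions, an observation of \cite{Lu13,EV}. From it we deduce that, on average in time, the mass in $(0,\eps]$ is at most of order $\sqrt\eps\log(1/\eps)$. The logarithm disappears when a macroscopic mass sits at lower energies.

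Together these estimates give $D\gtrsim H$ for at least half of the times. An inequality of this type is known as Cercignani's conjecture. For classical hard spheres it fails under polynomial moment bounds \cite{BC} and holds with an arbitrarily small loss of power \cite{Villani}. Interpolation between entropy production and moments goes back at least to \cite{TV}.

\subsection{Notations and definitions}
The change of unknown $f(t,x)\mapsto f(\beta^2t,x/\beta)$ preserves \eqref{eq:N} and acts accordingly on weak solutions. We therefore assume $\beta=1$ from now on, and we write
$$
m(s)=\frac1{e^s-1},\qquad\psi_\infty(x)=x+\kappa,\qquad M=m(\psi_\infty).
$$
Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $N$ and $E$. Any other dependence is shown by a subscript. We denote by $d\Sigma$ the measure $dx_1dx_3dx_4$ on $\{x_1+x_2=x_3+x_4\}$. It is also the Lebesgue measure in any other three of the four variables. Finally $\Delta v=v_1+v_2-v_3-v_4$.

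\subsection{Structure of the paper}
Section~\ref{sec:trunc} introduces a truncated equation and the relative entropy. Section~\ref{sec:dissip} contains the dissipative estimates at high and low energies, and Section~\ref{sec:coerc} the weak coercivity estimate. In Section~\ref{sec:proof} we combine them and remove the truncation.

\section{Truncated equation}\label{sec:trunc}

\subsection{Known results}
The following lemma is contained in \cite{Lu04}. We recall its short proof.

\begin{lem}\label{lem:kernel}
For $\varphi\in C^2_b([0,\infty))$, the kernels $\KK[\varphi]$ and $\JJ[\varphi]$ extend continuously to $[0,\infty)^3$ and $[0,\infty)^2$, and
$$
|\KK[\varphi]|\lesssim_\varphi\sqrt{(1+x)(1+y)(1+z)},\qquad|\JJ[\varphi]|\lesssim_\varphi\sqrt{y+z}.
$$
\end{lem}

\begin{proof}
Let $a\le b\le c$ be the ordered values of $x,y,z$. For $x_*>0$ we have
\begin{equation}\label{eq:Delta}
|\varphi(x)+\varphi(x_*)-\varphi(y)-\varphi(z)|\le\|\varphi''\|_\infty|x-y||x-z|\le\|\varphi''\|_\infty\,bc .
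\end{equation}
The prefactor in $\KK$ equals $\min(1,\sqrt{x_*/a})/\sqrt{bc}$. Hence $|\KK[\varphi]|\lesssim_\varphi\sqrt{bc}$, which gives the first bound and the continuity at $b=0$. For $b>0$ the prefactor is locally bounded. It is discontinuous only where $a=x_*=0$, and there $|x-y||x-z|=0$. The continuity of $\JJ[\varphi]$ follows, and its bound comes from $|\KK[\varphi]|\sqrt x\le4\|\varphi\|_\infty/\sqrt{\max(y,z)}$.
\end{proof}

\subsection{Truncation and splitting of the collision terms}
For small $\delta>0$ let $I_\delta=[\delta,1/\delta]$. The \emph{truncated equation} is \eqref{eq:N} with $w$ replaced by $w_\delta=w\prod_i\one_{x_i\in I_\delta}$. Functions on $I_\delta$ are extended by zero.

We choose initial data $f_0^\delta$, bounded above and away from zero on $I_\delta$, with mass $N$ and energy $E$, and such that $f_0^\delta\sqrt x\,dx\to F_0$ narrowly. To obtain them, first take such approximations whose mass and energy only converge, with errors $o(\eta_\delta)$ for some $\eta_\delta\to0$. Multiply them by $1-\eta_\delta$. The missing mass and energy are $\eta_\delta(N+o(1))$ and $\eta_\delta(E+o(1))$, and can be supplied by a bump located near $E/N$.

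The truncated equation is an ordinary differential equation in $L^\infty(I_\delta)$, and it conserves $N$ and $E$. Since
$$
A-B=f_3f_4(1+f_1+f_2)-f_1f_2(1+f_3+f_4),
$$
positive solutions satisfy $-C_\delta f\le\partial_tf\le C_\delta(1+\|f\|_\infty)$. The solution is therefore global, and locally in time it stays bounded above and away from zero on $I_\delta$. For every bounded $\varphi$, it satisfies \eqref{eq:weak} with the kernels
$$
\KK_\delta[\varphi]=\KK[\varphi]\,\one_{x_*\in I_\delta},\qquad\JJ_\delta[\varphi]=\frac12\int_{I_\delta}\KK_\delta[\varphi]\sqrt x\,dx .
$$
Ordering the three energies, we split the cubic term as
\begin{equation}\label{eq:split}
\iiint\KK_\delta[\varphi]\,dF^{\otimes3}=2\iiint_{a<b<c}(K_1+K_2+K_3)\,dF^{\otimes3},
\end{equation}
where $K_3=\KK_\delta[\varphi](c,a,b)$ and
$$
K_1=\frac{\varphi(a)+\varphi(b+c-a)-\varphi(b)-\varphi(c)}{\sqrt{bc}}\,\one_{b+c-a\le1/\delta},\qquad
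K_2=\frac{\varphi(b)+\varphi(a+c-b)-\varphi(a)-\varphi(c)}{\sqrt{bc}} .
$$
If $\varphi$ is convex, then $K_1,K_3\ge0$, and when $b+c-a\le1/\delta$ we have
\begin{equation}\label{eq:second}
K_1+K_2=\frac{\varphi(c+b-a)+\varphi(c-b+a)-2\varphi(c)}{\sqrt{bc}}\ge0 .
\end{equation}
The truncation only removes configurations in which $x$ does not lie between $y$ and $z$. For convex $\varphi$ and arguments in $I_\delta$, it follows that
\begin{equation}\label{eq:compare}
\KK_\delta[\varphi]\le\KK[\varphi],\qquad\JJ_\delta[\varphi]\le\JJ[\varphi].
\end{equation}

\subsection{Preliminaries on the entropy}
We write $f=m(\psi)$ with $\psi\in(0,\infty]$, so that $\ent'(f)=\psi$. For $\theta>0$ we define
$$
\Phi(\psi|\theta)=\ent(m(\theta))+\theta\,(f-m(\theta))-\ent(f)=\int_\theta^\psi(m(s)-f)\,ds\ge0 .
$$
For $\psi<\infty$ and $\theta\in\R$ we also set $\gamma(\psi,\theta)=f\,(e^\psi-e^\theta)(\psi-\theta)$.

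\begin{lem}\label{lem:Phi}
The following properties hold, with absolute constants.
\begin{enumerate}
\item[(a)] Let $\rho=\frac12\min(1,\theta)$. If $|\psi-\theta|\le\rho$, then $f\asymp m(\theta)$ and
$$
\Phi(\psi|\theta)\asymp m(\theta)(1+m(\theta))(\psi-\theta)^2,\qquad|f-m(\theta)|\lesssim m(\theta)(1+m(\theta))|\psi-\theta| .
$$
Otherwise $\Phi(\psi|\theta)\gtrsim\rho\,(f+m(\theta))$. In particular, for $\theta\ge1$,
$$
|f-m(\theta)|\lesssim\big(e^{-\theta}\Phi(\psi|\theta)\big)^{1/2}+\Phi(\psi|\theta).
$$
\item[(b)] $\Phi(\psi|\theta)\le\theta f-\log(1-e^{-\theta})$ and $\Phi(\psi|\theta)\le\theta f+\log_+(\psi/\theta)$.
\item[(c)] For $\psi<\infty$, we have $\Phi(\psi|\theta)\le m(\theta)\gamma(\psi,\theta)\le(\psi-\theta)^2/(\psi\theta)$. Moreover, for every $\theta\in\R$,
$$
\gamma(\psi,\theta)\ge e^{\min(\theta,0)}(\psi-\theta)^2/\psi .
$$
\item[(d)] $\Phi(\psi|\theta')=\Phi(\psi|\theta)+\Phi(\theta|\theta')+(\theta'-\theta)(f-m(\theta))$.
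\end{enumerate}
\end{lem}

\begin{proof}
The functions $m$ and $-m'=m(1+m)$ vary by a bounded factor on $[\theta-\rho,\theta+\rho]$, and $\rho(1+m(\theta))\asymp1$. This gives the first case of (a). In the second case, keep only the $s$ within distance $\rho/2$ of $\theta$ in the integral defining $\Phi$. For those, $|m(s)-f|\gtrsim f+m(\theta)$.

Item (b) follows from $\Phi=(\theta-\psi)f+\log\frac{1-e^{-\psi}}{1-e^{-\theta}}$, since $(1-e^{-s})/s$ decreases. For (c), note that $\Phi\le(\psi-\theta)(m(\theta)-f)=m(\theta)\gamma$ and $|m'(s)|\le s^{-2}$, and that
$$
\frac{e^\psi-e^\theta}{\psi-\theta}=\int_0^1e^{s\psi+(1-s)\theta}\,ds\ge e^{\min(\theta,0)}\,\frac{e^\psi-1}\psi .
$$
Item (d) is immediate from the integral formula.
\end{proof}

Let $f$ have mass $N$ and energy $E$, and let $\vartheta(x)=\beta'x+\kappa'$ with $\beta'>0$, $\kappa'\ge0$. Then $\int\vartheta(f-M)\sqrt x\,dx=\kappa'n\ge0$. By concavity of $\ent$ and since $\kappa n=0$,
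\begin{equation}\label{eq:var}
H:=S(M)-S(f)=\int_0^\infty\Phi(\psi|\psi_\infty)\sqrt x\,dx\le\int_0^\infty\Phi(\psi|\vartheta)\sqrt x\,dx .
\end{equation}
We define $u=\psi-\psi_\infty$ and the \emph{good set} $G=\{|u|\le\frac12\min(1,\psi_\infty)\}$. By Lemma~\ref{lem:Phi}(a),
\begin{equation}\label{eq:G}
\int_GM(1+M)u^2\sqrt x\,dx+\int_{G^c}\big(\min(1,x)f+e^{-x}\big)\sqrt x\,dx\lesssim H .
\end{equation}
The same lemma and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Pinsker}
\int_\eps^\infty|f-M|\sqrt x\,dx\lesssim\eps^{-1/4}H^{1/2}+\eps^{-1}H,\qquad\forall\,\eps\in(0,1].
\end{equation}
Along the truncated equation we have $\frac d{dt}H=-D$, where
$$
D=\frac14\int d(x_1)\,dx_1,\qquad d(x_1)=\iint w_\delta\,\Gamma\,dx_3\,dx_4,
$$
and
\begin{equation}\label{eq:Gamma}
\Gamma=(A-B)\log\frac AB=(1+f_2)f_3f_4\;\gamma(\psi_1,\psi_3+\psi_4-\psi_2).
\end{equation}

\section{Dissipative estimates in spaces of measures}\label{sec:dissip}

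In this section $F_t=f(t)\sqrt x\,dx$ solves the truncated equation. All the estimates are uniform for small $\delta$.

\subsection{High energies}

\begin{prop}\label{prop:moment}
There are $\alpha_0,C_0>0$ such that
$$
\int e^{\alpha_0\min(t,1)\sqrt x}\,dF_t\le C_0,\qquad\forall\,t\ge0 .
$$
\end{prop}

\begin{proof}
We split the proof into two steps.

\step{Step 1. Powers.} Let $k\ge2$ be an integer and $y\le z$. The minimum in the definition of $\KK$ is at most $\sqrt y$, and its integral over $x\in[0,y+z]$ is $\sqrt y\,(z+y/3)$. Therefore
$$
\JJ[x^k](y,z)\le\frac1{\sqrt z}\Big(\frac{(y+z)^{k+1}}{k+1}-\frac{z^{k+1}}2\Big)\le\frac y{\sqrt z}(y+z)^k-\frac16z^{k+1/2}.
$$
By \eqref{eq:compare}, we may bound $K_1+K_2$ by the right-hand side of \eqref{eq:second}. We bound $K_3$ as in \eqref{eq:Delta}, using $(c-a)(c-b)\le b^2$ when $a+b>c$. For $\varphi=x^k$ this gives
$$
K_1+K_2+K_3\le2k^2\,b\,(b+c)^{k-2}.
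$$
Let $\Xi(s)=\cosh s-1-s^2/2$, $\alpha\in(0,1]$ and $\varphi(x)=\Xi(\alpha\sqrt x)=\sum_{k\ge2}\alpha^{2k}x^k/(2k)!$. We sum the above bounds over $k$ and use $\sqrt{y+z}\le\sqrt z+\sqrt y/2$. Since $\Xi(s+s'/2)\lesssim e^{s'/2}\,\Xi(s)$ for $0\le s'\le s$, we obtain
\begin{gather*}
\JJ_\delta[\varphi](y,z)\le C\,y\,e^{\alpha\sqrt y/2}\,\frac{\Xi(\alpha\sqrt z)}{\sqrt z}-\frac16\sqrt z\,\Xi(\alpha\sqrt z),\\
K_1+K_2+K_3\le C\alpha^4\,b\,e^{\alpha\sqrt b/2}\,e^{\alpha\sqrt c}.
\end{gather*}

\step{Step 2. Trapping.} Take $\alpha=\alpha_0\min(t,1)$ with $\alpha_0\le1$. Write $s=\alpha\sqrt x$ and
$$
Z=\alpha^{-2}\int\Xi(s)\,dF_t,\qquad Y=\alpha^{-2}\int s\,\Xi(s)\,dF_t .
$$
We have $\alpha^{-2}\int s^2dF_t=E$, together with the elementary bounds
$$
s\,\Xi'\lesssim(1+s)\Xi,\qquad\Xi\le s\,\Xi+Cs^2,\qquad s^2e^{s/2}+\Xi/s\lesssim s^2+\Xi,\qquad e^s\lesssim1+\Xi .
$$
Hence $Z\le Y+C$. The time dependence of $\alpha$ contributes at most $C\alpha_0(Y+1)/\alpha$ to $Z'$. By Step~1, the collision terms contribute at most $-NY/(6\alpha)+C\alpha(1+Z)^2$. For small $\alpha_0$ we get
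$$
\alpha Z'\le-\frac N{12}Z+C_1+C_1\alpha_0^2(1+Z)^2,
$$
with $C_1$ independent of $\alpha_0$. Set $Z_*=24C_1/N$ and reduce $\alpha_0$ so that $\alpha_0(1+Z_*)<1$. Then $Z'<0$ whenever $Z=Z_*$. As $F_t$ is supported in $I_\delta$, we have $Z(0^+)=0$. Thus $Z\le Z_*$ for all times, and we conclude with $e^s\lesssim1+\Xi(s)$.
\end{proof}

We call $f$ \emph{admissible} if it is bounded above and away from zero on $I_\delta$, vanishes outside $I_\delta$, has mass $N$ and energy $E$, and satisfies $\int e^{\alpha_0\sqrt x}dF\le C_0$. Thus $f(t)$ is admissible for $t\ge1$. Since $E>0$, there are $0<a_0<b_0$ and $c_0>0$ such that
\begin{equation}\label{eq:bulk}
F([a_0,b_0])\ge c_0\quad\text{for every admissible }f .
\end{equation}

\subsection{Low energies}
We set $p(r,t)=\int(r-x)_+\,dF_t$.

\begin{prop}\label{prop:low}
There are $C,\eps_0>0$ such that the following holds.
\begin{enumerate}
\item[(i)] For $r\in(0,1]$ and $t\ge s\ge0$, we have $p(r,t)\ge e^{-C(t-s)}p(r,s)$.
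\item[(ii)] For $t\ge2$ and $16\delta\le\eps\le\eps_0$,
$$
\int_t^{t+1}F_s([\eps,2\eps])\,ds\le C\sqrt\eps\,\log(1/\eps).
$$
\item[(iii)] If moreover $F_s([0,\eps/8])\ge n_0>0$ for all $s\in[t,t+1]$, then $\log(1/\eps)$ may be replaced in (ii) by $\log(8N/n_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
We test the equation with $\varphi=(r-x)_+$, which is convex and nonincreasing.

\step{Step 1. Loss terms.} The loss part of $\JJ_\delta[\varphi]$ is at most $(\varphi(y)+\varphi(z))\sqrt{\max(y,z)}$, whose integral is at most $Cp(r)$. In \eqref{eq:split}, the integrand is nonnegative unless $b+c-a>1/\delta$. In that case $bc\ge1/2$, and the integrand is at least $K_2\ge-\sqrt2\,\varphi(a)$. Hence $\partial_tp\ge-Cp$, which is (i).

\step{Step 2. Gain terms.} Let $4\delta\le r\le\min(a_0,1)$ and $t\ge1$. In the gain part of $\JJ_\delta[\varphi]$ we keep $y,z\in[a_0,b_0]$ and $x\in[r/4,r/2]$. By \eqref{eq:bulk} we get $\partial_tp\ge-Cp+cr^{5/2}$, so that
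\begin{equation}\label{eq:seed}
p(r,t)\gtrsim r^{5/2},\qquad\forall\,t\ge2 .
\end{equation}
Next let $r\in[\eps/2,\eps]$, let $k\ge4$ be an integer and put $\mu=F_t([\eps,2\eps])$. Divide $[\eps,2\eps]$ into $k$ equal intervals. The pairs $b<c$ lying in a common interval have $F_t^{\otimes2}$-measure at least $\mu^2/(2k)$. For such a pair and $a<b$, the quantity \eqref{eq:second} is at least $(r-\eps/k-a)_+/(2\eps)$. Therefore
\begin{equation}\label{eq:growth}
\partial_tp(r)\ge-Cp(r)+\frac{\mu^2}{2k\eps}\,p(r-\eps/k).
\end{equation}

\step{Step 3. Averaging the logarithm.} Define
$$
L=\log\frac{\eps N}{\inf_{s\in[t,t+1]}p(\eps/4,s)}\ge\log4,\qquad k=4\lceil L\rceil,\qquad P(s)=\frac2\eps\int_{\eps/2}^\eps\log p(r,s)\,dr .
$$
On $[\eps/4,\eps]\times[t,t+1]$, the function $\log p$ takes its values in an interval of length $L$. Hence $P(t+1)-P(t)\le L$. After cancelling the common part of the two integrals, we also find
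$$
\frac2\eps\int_{\eps/2}^\eps\big(\log p(r)-\log p(r-\eps/k)\big)\,dr\le\frac{2L}k\le\frac12 .
$$
We divide \eqref{eq:growth} by $p(r)$, average in $r$ and apply Jensen's inequality. This gives $P'\ge-C+e^{-1/2}\mu^2/(2k\eps)$, and so
$$
\int_t^{t+1}F_s([\eps,2\eps])^2\,ds\lesssim\eps L^2 .
$$
In general $L\lesssim\log(1/\eps)$ by \eqref{eq:seed}. Under the assumption of (iii), we have $p(\eps/4,s)\ge\eps n_0/8$ and $L\le\log(8N/n_0)$.
\end{proof}

\section{Weak coercivity}\label{sec:coerc}

In this section $f$ is an admissible function and time plays no role.

\subsection{Estimates at one scale}
We begin with the coercivity of a model linearized operator, in a form which tolerates the removal of a small set.

\begin{lem}\label{lem:Poincare}
Let $\Lambda\ge4$, $y>0$ and $I=[y,\Lambda y]$. There is $c_\Lambda>0$ with the following property. If $U\subset I$ satisfies $|I\setminus U|\le c_\Lambda y$, if $\psi\in L^2(U)$, and if $\ell$ is the orthogonal projection of $\psi$ onto affine functions in $L^2(U)$, then
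$$
\int_U(\psi-\ell)^2\,dx\lesssim_\Lambda y^{-2}\int_{U^4}|\Delta\psi|^2\,d\Sigma .
$$
\end{lem}

\begin{proof}
By scaling we take $y=1$. Expanding the square, the form $Q(v)=\int_{I^4}|\Delta v|^2d\Sigma$ is the sum of $\int_I\omega v^2dx$, where $\inf_I\omega>0$, and of a form with bounded kernel, which is compact on $L^2(I)$. If $Q(v)=0$, applying $\partial_{x_3}\partial_{x_4}$ to $\Delta v=0$ in the sense of distributions shows that $v$ is affine. By the Fredholm alternative, $Q(v)\gtrsim_\Lambda\|v\|^2_{L^2(I)}$ for $v$ orthogonal to affine functions.

We apply this to $v=(\psi-\ell)\one_U$. On $U^4$ we have $\Delta v=\Delta\psi$. Where $x_i\notin U$ we have $|\Delta v|^2\le3\sum_{j\ne i}v_j^2$. The complement of $U^4$ therefore contributes at most $C_\Lambda|I\setminus U|\,\|v\|^2_{L^2(I)}$ to $Q(v)$, and this is absorbed if $c_\Lambda$ is small.
\end{proof}

We shall also use an elementary observation on $I=[y,\Lambda y]$. If $U\subset I$ and $|I\setminus U|\le y/(3\Lambda)$, then for every $x_1\in[0,\Lambda y]$,
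\begin{equation}\label{eq:area}
T(x_1)=\{(x_3,x_4):\ x_2,x_3,x_4\in U\}\quad\text{has area at least }y^2 .
\end{equation}
Indeed the area is at least $2y^2$ when $U=I$, and each of the three constraints removes at most $|I\setminus U|\,|I|$.

\begin{lem}\label{lem:scale}
Let $\Lambda\ge4$ and $y\in(0,1]$, with $y=1$ if $\kappa>0$. Assume that $I=[y,\Lambda y]\subset I_\delta$, and set
$$
D_I=\int w_\delta\,\Gamma\;\one_{x_1\le\Lambda y}\,\one_{x_2,x_3,x_4\in I}\,d\Sigma .
$$
There is $h_\Lambda\in(0,1)$ with the following property. If $H\le h_\Lambda y^{3/2}$, then $|I\setminus G|\le y/2$, and there exist an affine function $\ell$ and a number $\sigma\ge0$ such that
\begin{gather}
\frac1y\int_{I\cap G}(\psi-\ell)^2\,dx\le\sigma^2\lesssim_\Lambda\sqrt y\,D_I,\label{eq:fit}\\
\int_\delta^{\Lambda y}\frac{(|\psi-\ell|-\sigma)_+^2}\psi\,\sqrt x\,dx\lesssim_\Lambda y\,D_I .\label{eq:ext}
\end{gather}
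\end{lem}

\begin{proof}
Let $U=I\cap G$. By \eqref{eq:G}, $|I\setminus U|\lesssim_\Lambda H/\sqrt y\le h_\Lambda y$. Hence Lemma~\ref{lem:Poincare} and \eqref{eq:area} apply if $h_\Lambda$ is small. On $U$ we have $\psi\asymp_\Lambda y$ and $f\asymp_\Lambda1/y$. For $x_1\in[\delta,\Lambda y]$ and $x_2,x_3,x_4\in U$, formula \eqref{eq:Gamma} and Lemma~\ref{lem:Phi}(c) give
\begin{equation}\label{eq:lowerGamma}
w_\delta\,\Gamma\gtrsim_\Lambda\frac{\sqrt{x_1}}{y^3}\,\frac{|\Delta\psi|^2}{\psi_1}.
\end{equation}
Take $\ell$ as in Lemma~\ref{lem:Poincare} and set $\sigma^2=9\Lambda y^{-1}\int_U(\psi-\ell)^2$. For $x_1\in U$, the right-hand side of \eqref{eq:lowerGamma} is comparable to $y^{-7/2}|\Delta\psi|^2$, and \eqref{eq:fit} follows.

For any $x_1\in[\delta,\Lambda y]$ we write $\Delta\psi=\Delta(\psi-\ell)$. The triangle inequality and \eqref{eq:area} yield
$$
\|\Delta\psi\|_{L^2(T(x_1))}\ge|T(x_1)|^{1/2}\,|\psi_1-\ell(x_1)|-3\Big(\Lambda y\int_U(\psi-\ell)^2\Big)^{1/2}
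\ge|T(x_1)|^{1/2}\big(|\psi_1-\ell(x_1)|-\sigma\big).
$$
Integrating \eqref{eq:lowerGamma} now gives \eqref{eq:ext}.
\end{proof}

Estimate \eqref{eq:ext} will be used through the following pointwise inequality. If $\vartheta>0$ and $e:=|\vartheta-\ell|+\sigma\le\vartheta/4$, then
\begin{equation}\label{eq:convert}
\Phi(\psi|\vartheta)\le\frac4\vartheta\,\frac{(|\psi-\ell|-\sigma)_+^2}\psi+\frac{8e^2}{\vartheta^2}.
\end{equation}
To see this, use Lemma~\ref{lem:Phi}(c). If $|\psi-\vartheta|\ge2e$, then $|\psi-\ell|-\sigma\ge|\psi-\vartheta|/2$. Otherwise $\psi\ge\vartheta/2$.

\subsection{Interpolation at high energies}

\begin{lem}\label{lem:high}
Let $R\ge24$ and write $\Phi=\Phi(\psi|\psi_\infty)$. If $H\ge\sqrt\delta$ and $H$ is small enough in terms of $R$, then
$$
\int_R^\infty\Phi\sqrt x\,dx\lesssim D+e^{-R/4}H+H^{21/20},\qquad\int_R^\infty x\,\Phi\sqrt x\,dx\lesssim H\log^2(1/H),
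$$
with constants independent of $R$.
\end{lem}

\begin{proof}
Put $L=\log(1/H)$, $X_1=6L/5$ and $X_2=(4L/\alpha_0)^2$, so that $R<X_1<X_2<1/\delta$. By Lemma~\ref{lem:Phi}(b), $\Phi\lesssim xf+e^{-x}$ for $x\ge1$. The exponential moment gives
$$
\int_{X_2}^\infty x\,\Phi\sqrt x\,dx\lesssim e^{-\alpha_0\sqrt{X_2}/2}=H^2 .
$$
This proves the second estimate and reduces the first to $[R,X_2]$. For $x_1=x$ in that interval, we bound $d(x)$ from below by keeping only
$$
x_2\in[1,2]\cap G,\qquad x_3\in[x/3,x/2].
$$
Then $x_4\in[x/3,3x/4]$ and $w_\delta\ge1$.

\step{Step 1. The range $R\le x\le X_1$.} By \eqref{eq:G}, $|[1,3x/4]\setminus G|\lesssim He^{3x/4}\le H^{1/10}$. The pairs $(x_2,x_3)$ for which also $x_3,x_4\in G$ therefore have area at least $x/12$. For these pairs,
$$
\theta:=\psi_3+\psi_4-\psi_2=\psi_\infty(x)+u_3+u_4-u_2,\qquad|u_3+u_4-u_2|\le3/2,
$$
and $(1+f_2)f_3f_4\gtrsim e^{-x}\gtrsim m(\theta)$. By \eqref{eq:Gamma} and Lemma~\ref{lem:Phi}(c), $\Gamma\gtrsim\Phi(\psi_1|\theta)$. Items (d) and (a) of the same lemma then give
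$$
\Phi(x)\lesssim\Gamma+e^{-x}(u_2^2+u_3^2+u_4^2).
$$
We integrate over these pairs and use \eqref{eq:G} to get $x\Phi(x)\lesssim d(x)+e^{-x/4}H$. Hence $\int_R^{X_1}\Phi\sqrt x\,dx\lesssim D+e^{-R/4}H$.

\step{Step 2. The range $X_1\le x\le X_2$.} The term $e^{-x}$ in the bound for $\Phi$, and the points where $f\le H^{11/10}$, contribute $O(H^{21/20})$. Let $x$ be a point where $f(x)>H^{11/10}$.

By \eqref{eq:G}, we have $f(x')\lesssim e^{-x'}+H$ for all $x'\ge1$ outside a set of measure $O(1)$. On a set of pairs $(x_2,x_3)$ of area at least $x/12$ we thus have
$$
f_3f_4\lesssim e^{-x}+He^{-x/3}+H^2\lesssim H^{6/5}.
$$
For these pairs $B\gtrsim f(x)$ and $A/B\lesssim H^{1/10}$, so that $\Gamma\gtrsim Lf(x)$. Since $\sqrt x\le\sqrt{X_2}\lesssim L$, we obtain
$$
x^{3/2}f(x)\lesssim Lxf(x)\lesssim d(x).
$$
Integrating in $x$ completes the proof.
\end{proof}

\subsection{Entropy production near equilibrium}
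We can now prove the main estimate of this section.

\begin{prop}\label{prop:coerc}
There is $\eta_0\in(0,1)$ such that for each $\eta\in(0,\eta_0]$ one can find $\nu,h_0>0$ with the following property. Let $f$ be admissible with $\sqrt\delta\le H\le h_0$. If $\kappa=0$, assume also that
\begin{equation}\label{eq:peak}
\int_0^{\eta H^{2/3}}x\,dF\le\frac H8 .
\end{equation}
Then $D\ge\nu H$.
\end{prop}

\begin{proof}
Suppose that $D<\nu H$. We construct $\vartheta(x)=\beta_0x+\kappa'$, with $\beta_0>0$ and $\kappa'\ge0$, which violates \eqref{eq:var}. The parameters are fixed in the following order: $R$ large, then $\eta$, $\nu$ and $h_0$ small. We write $o(H)$ for terms which are negligible with respect to $H$ as $h_0\to0$, the other parameters being fixed.

Since $\delta\le H^2$ and $f=0$ on $(0,\delta)$, the interval $(0,\delta)$ contributes $O(\delta)=o(H)$ to the right-hand side of \eqref{eq:var} for any $\vartheta\ge x/2$.

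\step{Step 1. The unit scale.} We apply Lemma~\ref{lem:scale} on $I_0=[1,R]$. It provides $\ell_0=\beta_0x+\kappa_0$ and $\sigma_0$, and $\sigma_0^2\le H$ if $\nu$ is small. Comparing \eqref{eq:fit} and \eqref{eq:G} on $[1,2]\cap G$, we find
\begin{equation}\label{eq:beta0}
|\beta_0-1|+|\kappa_0-\kappa|\lesssim\sqrt H,
\end{equation}
with a constant independent of $R$. In particular $\beta_0\in[3/4,5/4]$.

If $\kappa>0$, we take $\vartheta=\ell_0$, so that $\vartheta\ge\kappa/2$. Then \eqref{eq:convert}, \eqref{eq:ext} and \eqref{eq:fit} give $\int_\delta^R\Phi(\psi|\vartheta)\sqrt x\,dx\lesssim_RD$, and we go directly to Step~5. In Steps 2 to 4 we assume $\kappa=0$, and we set $\eps=\eta H^{2/3}$.

\step{Step 2. Chaining the dyadic scales.} Let $y_j=2^{-j}$, and let $J$ be the largest integer such that $H\le h_4y_J^{3/2}$, where $h_4$ is the constant of Lemma~\ref{lem:scale} for $\Lambda=4$. Then $H^{2/3}\le y_J\lesssim H^{2/3}$. For $1\le j\le J$, that lemma applied on $I_j=[y_j,4y_j]$ provides $\ell_j=\beta_jx+\kappa_j$ and $\sigma_j$. We write $D_j=D_{I_j}$. The intervals have bounded overlap, so $\sum_{j=0}^JD_j\lesssim D$.

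By \eqref{eq:fit} on $[y_j,2y_j]\cap G$, a set of measure at least $y_j/2$,
$$
|\kappa_j-\kappa_{j+1}|+y_j|\beta_j-\beta_{j+1}|\lesssim\sigma_j+\sigma_{j+1}\lesssim_Ry_j^{1/4}\big(D_j^{1/2}+D_{j+1}^{1/2}\big).
$$
We sum the constant terms from $j$ to $J$, and the slopes from $0$ to $j$. This gives
\begin{equation}\label{eq:chain}
\sigma_j+|\kappa_j-\kappa_J|+y_j|\beta_j-\beta_0|\lesssim_Ry_j^{1/4}\tau_j,\qquad\tau_j:=\sum_{i=0}^J2^{-|i-j|/4}D_i^{1/2}.
\end{equation}
By Young's inequality $\sum_j\tau_j^2\lesssim D$. Since $D<\nu H\le\nu y_j^{3/2}$, we also have
\begin{equation}\label{eq:small}
y_j^{1/4}\tau_j\lesssim\sqrt\nu\,y_j .
\end{equation}
For small $\nu$ we therefore have $\beta_J\in[1/2,2]$, $\sigma_J\le\eps/32$ and $|\kappa_0-\kappa_J|\le\sqrt H$.

We claim that $\kappa_J\ge-\eps/8$. Otherwise $\ell_J\le-\eps/16$ on $[\eps/64,\eps/32]$, and on that interval
$$
\frac{(|\psi-\ell_J|-\sigma_J)_+^2}\psi\ge\frac{(\psi+\eps/32)^2}\psi\ge\frac\eps8 .
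$$
Then \eqref{eq:ext} gives $\eps^{5/2}\lesssim y_JD$, that is $\eta^{5/2}\lesssim\nu$. This is false if $\nu$ is small.

\step{Step 3. Choice of $\vartheta$ and estimate down to $\eps$.} We distinguish two cases:
$$
\text{(A)}\quad|\kappa_J|\le\eps/8,\ \text{ and we set }\kappa'=0;\qquad\qquad
\text{(B)}\quad\kappa_J>\eps/8,\ \text{ and we set }\kappa'=\kappa_J .
$$
Let $U_0=[1,R]$ and $U_j=[y_j,2y_j]$ for $0<j<J$. Let $U_J=[\eps,2y_J]$ in case (A), and $U_J=[\delta,2y_J]$ in case (B). On $U_j$ we have $\vartheta\gtrsim x+\eps\gtrsim\eta y_j$, and by \eqref{eq:chain}
$$
e_j:=|\vartheta-\ell_j|+\sigma_j\le C_R\,y_j^{1/4}\tau_j+|\kappa'-\kappa_J| .
$$
The last term vanishes in case (B), and in case (A) it is at most $\eps/8\le\vartheta/6$. By \eqref{eq:small}, $e_j\le\vartheta/4$ on $U_j$ if $\nu$ is small. Thus \eqref{eq:convert} and \eqref{eq:ext} yield
$$
\int_{U_j}\Phi(\psi|\vartheta)\sqrt x\,dx\lesssim_R\eta^{-1}D_j+\big(y_j^{1/2}\tau_j^2+\eps^2\big)\int_{U_j}\frac{\sqrt x\,dx}{(x+\eps)^2}.
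$$
The last integral is $O((\eta y_j)^{-1/2})$, and its sum over $j$ is $O(\eps^{-1/2})$. Therefore
\begin{equation}\label{eq:middle}
\sum_{j=0}^J\int_{U_j}\Phi(\psi|\vartheta)\sqrt x\,dx\lesssim_R\eta^{-1}D+\eps^{3/2}.
\end{equation}

\step{Step 4. The interval $[\delta,\eps]$ in case (A).} Here $\vartheta=\beta_0x$, and Lemma~\ref{lem:Phi}(b) gives
$$
\Phi(\psi|\vartheta)\le2xf+\log\frac{10\eps}{\beta_0x}+\frac\psi\eps\,\one_{\psi\ge10\eps}.
$$
The first term contributes at most $H/4$ by \eqref{eq:peak}, and the second contributes $O(\eps^{3/2})$. On $[\delta,\eps]$ we have $|\ell_J|+\sigma_J\le4\eps$. Hence $\psi\le4(|\psi-\ell_J|-\sigma_J)_+^2/\psi$ wherever $\psi\ge10\eps$. By \eqref{eq:ext}, the third term contributes $O(y_JD/\eps)=O(\eta^{-1}D)$.

\step{Step 5. Conclusion.} In all cases we have proved that
\begin{equation}\label{eq:belowR}
\int_0^R\Phi(\psi|\vartheta)\sqrt x\,dx\le\frac H4+C_R\big(\eta^{-1}\nu+\eta^{3/2}\big)H+o(H).
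\end{equation}
By \eqref{eq:beta0} and Step 2, $|\vartheta-\psi_\infty|\lesssim\sqrt H\,x$ for $x\ge1$, with a constant independent of $R$. Write $\Phi=\Phi(\psi|\psi_\infty)$. Items (d) and (a) of Lemma~\ref{lem:Phi} give, for $x\ge R$,
$$
\Phi(\psi|\vartheta)\lesssim\Phi+Hx^2e^{-x/2}+\sqrt H\,x\,\Phi .
$$
From Lemma~\ref{lem:high} we deduce
$$
\int_R^\infty\Phi(\psi|\vartheta)\sqrt x\,dx\le C\big(\nu+e^{-R/4}\big)H+o(H),
$$
with $C$ independent of $R$. We add this to \eqref{eq:belowR} and choose $R$, $\eta_0$, $\nu$ and $h_0$ in this order. The sum is then smaller than $H$, which contradicts \eqref{eq:var}.
\end{proof}

\subsection{Entropy production far from equilibrium}

\begin{lem}\label{lem:far}
For every $h>0$ there is $c_h>0$ such that $D\ge c_h$ whenever $\delta\le c_h$ and $f$ is admissible with $H\ge h$.
\end{lem}

\begin{proof}
Let $\delta_k\to0$, and let $f^k$ be admissible with $D(f^k)\to0$. It suffices to show that $H(f^k)\to0$ along a subsequence. Put $g^k=e^{-\psi^k}=f^k/(1+f^k)\in[0,1]$. Since $(a-b)\log(a/b)\ge(a-b)^2$ on $(0,1]^2$,
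\begin{equation}\label{eq:classical}
\Gamma\ge\prod_{i=1}^4(1+f_i)\;(g_3g_4-g_1g_2)^2 .
\end{equation}
After extraction, $g^k\rightharpoonup g$ weakly-$*$ in $L^\infty$, and $F^k\to\bar F$ narrowly. By admissibility, $\bar F$ has mass $N$ and energy $E$.

\step{Step 1. The limit $g$ is not zero.} By \eqref{eq:bulk}, there is $c_1>0$ such that $V_k=[a_0,b_0]\cap\{g^k\ge c_1\}$ satisfies $F^k(V_k)\ge c_0/2$. Suppose that $g=0$. Then $g^k\to0$ in $L^1_{\rm loc}$, so for large $k$ we have $g^k\le c_1^2/2$ on at least half of $[a_0/2,a_0]$. Taking $x_1$ in that set and $x_3,x_4\in V_k$ in \eqref{eq:classical}, we get $D(f^k)\gtrsim1$. This is a contradiction.

\step{Step 2. Strong convergence.} Choose $\chi\in C_c^\infty((0,\infty))$ with $\int\chi g>0$. Choose $\tilde\chi\in C_c^\infty((0,\infty))$ with integral one, supported to the left of the support of $\chi$. We multiply $g^k_1g^k_2-g^k_3g^k_4$ by $\chi(x_2)\tilde\chi(x_3)$ and integrate at fixed $x_1=x$. By \eqref{eq:classical},
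$$
g^k(x)\int\chi g^k-\iint\chi(x_3+x_4-x)\,\tilde\chi(x_3)\,g^k(x_3)\,g^k(x_4)\,dx_3\,dx_4\longrightarrow0\quad\text{in }L^2_{\rm loc}(0,\infty).
$$
The double integral converges pointwise and boundedly to a continuous function. So $g^k\to g$ in $L^2_{\rm loc}$, and almost everywhere after extraction. Moreover $g$ is continuous and $g_1g_2=g_3g_4$.

In particular $g(x)^2=g(x-s)g(x+s)$ for $0\le s<x$. It follows that $g>0$ everywhere and that $\bar\psi:=-\log g=\bar\beta x+\bar\kappa$ is affine. Since $g\le1$ and $\int g\sqrt x\,dx\le N$, we have $\bar\beta>0$ and $\bar\kappa\ge0$.

\step{Step 3. Identification of $\bar F$.} Fix $\Lambda\ge4$ and a small $\zeta>0$. For large $k$, the set $U$ of points of $[1,\Lambda]$ where $|\psi^k-\bar\psi|\le\zeta$ satisfies \eqref{eq:area} with $y=1$. Consider
$$
W_k=\{x\le\Lambda:\ \bar\psi(x)\ge12\zeta,\ \psi^k(x)\le\bar\psi(x)/2\}.
$$
For $x_1\in W_k$ and $x_2,x_3,x_4\in U$, we have $|\Delta\psi^k|\ge3\zeta$. By \eqref{eq:Gamma}, Lemma~\ref{lem:Phi}(c) and $1/\psi\ge f$, we get $d(x_1)\ge c'f^k(x_1)\sqrt{x_1}$, where $c'>0$ does not depend on $k$. Hence $F^k(W_k)\to0$.

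On the rest of $\{x\le\Lambda,\ \bar\psi\ge12\zeta\}$ the functions $f^k$ are uniformly bounded, and they converge almost everywhere to $m(\bar\psi)$. As $\Lambda$ and $\zeta$ are arbitrary,
$$
\bar F=m(\bar\psi)\sqrt x\,dx+\bar n\,\delta_0,\qquad\bar\kappa\,\bar n=0 .
$$
By the uniqueness in \eqref{eq:BE}, $\bar F=F_\infty$, so that $f^k\to M$ almost everywhere. Since $\ent\ge0$, Fatou's lemma gives $\liminf S(f^k)\ge S(M)$. Thus $H(f^k)\to0$.
\end{proof}

\section{Nonlinear stability}\label{sec:proof}

We first prove the decay of the relative entropy for the truncated equation.

\begin{prop}\label{prop:decay}
There are $C,\lambda>0$ such that, for all small $\delta$, the solution of the truncated equation satisfies
$$
H(t)\le Ce^{-\lambda t}+2\sqrt\delta,\qquad\forall\,t\ge0 .
$$
\end{prop}

\begin{proof}
The function $H(t)$ is nonincreasing and bounded by $S(M)$. It is enough to find $c>0$ such that $H(t+1)\le(1-c)H(t)$ whenever $t\ge2$ and $h:=H(t)\ge2\sqrt\delta$. We may assume that $H(s)\in[h/2,h]$ on $[t,t+1]$, since otherwise there is nothing to prove.

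We claim that if $\eta$ is small, and then $h$ is small in terms of $\eta$, Proposition~\ref{prop:coerc} applies for at least half of the times $s\in[t,t+1]$. For $\kappa>0$ no condition has to be checked.

\step{Case 1: $\kappa=n=0$.} By conservation of mass and \eqref{eq:Pinsker} with $\eps=h^{2/3}$,
$$
F_s([0,h^{2/3}])\le\int_0^{h^{2/3}}M\sqrt x\,dx+\int_{h^{2/3}}^\infty|f-M|\sqrt x\,dx\lesssim h^{1/3}.
$$
The left-hand side of \eqref{eq:peak} is therefore $O(\eta h)$, and \eqref{eq:peak} holds at all times if $\eta$ is small.

\step{Case 2: $n>0$.} By conservation of mass and \eqref{eq:Pinsker}, there is $C_2$ such that, for small $h$,
$$
F_s([0,\eps/8])\ge n/2\qquad\text{for }C_2h\le\eps\le1\text{ and }s\in[t,t+1].
$$
We decompose $[0,\eta h^{2/3}]$ into dyadic intervals $[\eps,2\eps]$ with $\eps\ge16\delta$, and a remainder contained in $[0,32\delta]$. We use Proposition~\ref{prop:low}(iii) for $\eps\ge C_2h$ and Proposition~\ref{prop:low}(ii) for smaller $\eps$. This gives
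$$
\int_t^{t+1}\!\!\int_0^{\eta h^{2/3}}x\,dF_s\,ds\lesssim\eta^{3/2}h+h^{3/2}\log(1/h)+\delta .
$$
Since $\delta\le h^2$, the left-hand side is at most $h/32$ if $\eta$ and $h$ are small. By Markov's inequality, \eqref{eq:peak} holds for at least half of the times. The claim is proved.

\smallskip
We now fix $\eta$. The claim provides $h_1>0$ such that $H(t)-H(t+1)\ge\nu h/4$ when $h\le h_1$. When $h>h_1$, Lemma~\ref{lem:far} gives $H(t)-H(t+1)\ge c_{h_1/2}\ge c_{h_1/2}\,h/S(M)$, provided $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We denote by $F^\delta_t$ the solutions of the truncated equation, and we split the proof into three steps.

\step{Step 1. Existence.} The measures $F^\delta_t$ are tight, since their energy is $E$. By the bounds of Lemma~\ref{lem:kernel}, which also hold for the truncated kernels, the functions $t\mapsto\int\varphi\,dF^\delta_t$ are uniformly Lipschitz for each $\varphi\in C_b^2$. Along a sequence $\delta\to0$, we thus have $F^\delta_t\to F_t$ narrowly for every $t\ge0$, where $(F_t)$ is narrowly continuous and starts from $F_0$. By Proposition~\ref{prop:moment}, $F_t$ has energy $E$ for all $t>0$, and it satisfies the same moment bound.

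The truncation changes the right-hand side of \eqref{eq:weak} by $O_\varphi(\sqrt\delta)$. Indeed, there are three kinds of removed terms.
\begin{itemize}
\item If $x>1/\delta$ or $x_*>1/\delta$, then $\max(y,z)>1/(2\delta)$. We use Lemma~\ref{lem:kernel} and $\int_{y>1/(2\delta)}\sqrt y\,dF_t^\delta\lesssim\sqrt\delta$.
\item In the cubic term, $x_*<\delta$ implies $x>\max(y,z)$ and $|x-y||x-z|\le yz$. Hence $|\KK[\varphi]|\lesssim_\varphi\sqrt{\delta y}$.
\item In the quadratic term, the set where $\min(x,x_*)<\delta$ has length at most $2\delta$. On it $|\KK[\varphi]|\sqrt x\lesssim_\varphi\sqrt{\delta/(yz)}\le\delta^{-1/2}$.
\end{itemize}
The kernels $\JJ[\varphi]$ and $\KK[\varphi]$ are continuous. By Lemma~\ref{lem:kernel} and the bound on the energy, they are uniformly integrable. We may therefore pass to the limit in the integrated form of \eqref{eq:weak}, and $(F_t)$ is a weak solution.

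\step{Step 2. Estimates in the limit.} The total variation on an open set is lower semicontinuous under narrow convergence. By \eqref{eq:Pinsker} and Proposition~\ref{prop:decay},
\begin{equation}\label{eq:lim1}
|F_t-F_\infty|((\eps,\infty))\lesssim\eps^{-1/4}e^{-\lambda t/2}+\eps^{-1}e^{-\lambda t},\qquad\forall\,\eps\in(0,1].
\end{equation}
We sum Proposition~\ref{prop:low}(ii) over dyadic intervals to bound the time integral of $F^\delta_s((\eps',2\eps))$, uniformly in $\eps'\ge32\delta$. Letting $\delta\to0$ with Fatou's lemma, and then $\eps'\to0$, we get for $t\ge3$ and small $\eps$
\begin{equation}\label{eq:lim2}
\int_{t-1}^tF_s((0,\eps])\,ds\lesssim\sqrt\eps\,\log(1/\eps).
\end{equation}
Finally we let $\delta\to0$ in Proposition~\ref{prop:low}(i), divide by $r$ and let $r\to0$. We recover a monotonicity property observed by Lu \cite{Lu13}:
\begin{equation}\label{eq:lim3}
F_t(\{0\})\ge e^{-C(t-s)}F_s(\{0\}),\qquad\forall\,t\ge s\ge0 .
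\end{equation}

\step{Step 3. Decay.} Let $t$ be large and $\eps=e^{-\lambda t/2}$. We have $F_\infty((0,\eps])\lesssim\sqrt\eps$. By \eqref{eq:lim1} and conservation of mass, for all $s\in[t-1,t]$,
\begin{equation}\label{eq:last}
|F_s-F_\infty|((\eps,\infty))+|F_s([0,\eps])-n|\lesssim e^{-\lambda t/4}.
\end{equation}
The right-hand side of \eqref{eq:lim2} is $O(e^{-\lambda t/5})$. Hence there is $s\in[t-e^{-\lambda t/10},t]$ such that $F_s((0,\eps])\lesssim e^{-\lambda t/10}$. By \eqref{eq:last} and \eqref{eq:lim3},
$$
F_t(\{0\})\ge n-Ce^{-\lambda t/10}.
$$
Using \eqref{eq:last} again at time $t$, we find $|F_t(\{0\})-n|+F_t((0,\eps])\lesssim e^{-\lambda t/10}$. Therefore
$$
|F_t-F_\infty|([0,\infty))\lesssim e^{-\lambda t/10}.
$$
The second moments of $F_t$ and $F_\infty$ are bounded for $t\ge1$, so the Cauchy--Schwarz inequality gives \eqref{eq:main} for large $t$, with $\lambda/20$ in place of $\lambda$. For bounded times, the left-hand side of \eqref{eq:main} is at most $2(N+E)$.
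\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The bound on $F_t(\{0\})-n$ is contained in \eqref{eq:main}, and the lower bound for $n=0$ follows from \eqref{eq:lim3}. The function $\ent$ is increasing and subadditive, so $|\ent(f_t)-\ent(M)|\le\ent(|f_t-M|)$. Since $\Phi\ge0$, we have $\ent(v)\le\theta v-\log(1-e^{-\theta})$ for all $v\ge0$ and $\theta>0$. Choosing $\theta=(1+t)(1+x)$ and using \eqref{eq:main}, we obtain
$$
|S(f_t)-S(M)|\lesssim(1+t)e^{-\lambda t}+e^{-t},
$$
and we conclude by decreasing $\lambda$.
\end{proof}

\end{document}
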